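\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\oR}{\overline{\mathbb{R}}}
\newcommand{\bsA}{{\boldsymbol{A}}}
\newcommand{\bsD}{{\boldsymbol{D}}}
\newcommand{\bsH}{{\boldsymbol{H}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks
\numberwithin{equation}{section}
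\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A Non-Fredholm Model Operator Under Minimal Hypotheses]{On the Index of a Non-Fredholm Model Operator Under Minimal Trace Class Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{A(t)\}_{t\in[-\infty,\infty]}$ be a path of self-adjoint operators with a common domain in a Hilbert space $\cH$, norm continuous as a family of maps from that domain to $\cH$, with endpoints $A_\pm$. In $L^2(\bbR;\cH)$ put $\bsD_\bsA=d/dt+\bsA$, $\bsH_1=\bsD_\bsA^*\bsD_\bsA$, and $\bsH_2=\bsD_\bsA\bsD_\bsA^*$. We prove that Pushnitski's formula
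$$
\xi(\lambda;\bsH_2,\bsH_1)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}}
$$
holds whenever the two spectral shift functions in it exist. The path need not be differentiable, the perturbations need not be relatively compact, and no Schatten class condition is imposed at intermediate times. The free constant in $\xi(\,\cdot\,;A_+,A_-)$ is given by a winding number of the path. For straight paths, the existence of $\xi(\,\cdot\,;A_+,A_-)$ alone suffices. The formula for the Witten index of $\bsD_\bsA$ follows in the same generality. A counterexample shows that both formulas can fail if the domain of $A(t)$ varies.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

For a path of self-adjoint operators $A(t)$ with compact resolvents and invertible asymptotes $A_\pm$, the index of $d/dt+A(t)$ is the spectral flow of the path \cite{RS95}. If zero lies in the essential spectrum of $A_\pm$, as it does for massless Dirac operators on $\bbR^d$, neither quantity is defined. Their equality survives as an identity between spectral shift functions, and this paper is about the range of validity of that identity.

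Let the operators $A(t)$ have a common domain $\cW$ in a complex, separable Hilbert space $\cH$. Denoting by $\bsA$ the operator of multiplication by $A(\cdot)$ in $L^2(\bbR;\cH)$, we consider
\begin{align}
&\bsD_\bsA=\frac{d}{dt}+\bsA,\quad \dom(\bsD_\bsA)=W^{1,2}(\bbR;\cH)\cap L^2(\bbR;\cW),\label{DA}\\
&\bsH_1=\bsD_\bsA^*\bsD_\bsA,\quad \bsH_2=\bsD_\bsA\bsD_\bsA^*.
\end{align}
We say that a pair $(S_2,S_1)$ of self-adjoint operators \emph{has a spectral shift function} if $f(S_2)-f(S_1)$ is trace class for all $f\in C_0^\infty(\bbR)$. In that case there is a real $\xi(\,\cdot\,;S_2,S_1)\in L^1_{\rm loc}(\bbR)$, unique up to a constant, such that
\begin{equation}\label{LK}
\tr(f(S_2)-f(S_1))=\int_\bbR\xi(\lambda;S_2,S_1)f'(\lambda)\,d\lambda,\quad f\in C_0^\infty(\bbR)
\end{equation}
(cf.\ Appendix \ref{sA}). For $(\bsH_2,\bsH_1)$ we require $\xi$ to vanish on $(-\infty,0)$. The identity in question is Pushnitski's formula,
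\begin{equation}\label{Pu}
\xi(\lambda;\bsH_2,\bsH_1)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}}\ \text{ for a.e.\ }\lambda>0.
\end{equation}
If $\xi(\,\cdot\,;A_+,A_-)$ has right and left Lebesgue values $\xi_L(0_\pm;A_+,A_-)$, it leads to the following expression for the resolvent regularized Witten index of \cite{BGGSS87}, \cite{GS88}:
\begin{equation}\label{Wi}
W_r(\bsD_\bsA)=\xi_L(0_+;\bsH_2,\bsH_1)=[\xi_L(0_+;A_+,A_-)+\xi_L(0_-;A_+,A_-)]/2.
\end{equation}

The underlying trace formula goes back to \cite{Ca78} and \cite{BGGSS87} when $\dim(\cH)<\infty$. Its extensions to infinite dimensions rest on a condition of the form
\begin{equation}\label{old}
\int_\bbR\big\|\jb{A_-}^{-a}A'(t)\jb{A_-}^{-b}\big\|_1\,dt<\infty,\quad \jb{x}=(1+x^2)^{1/2},
\end{equation}
with $\|\cdot\|_1$ the trace norm. Pushnitski \cite{Pu08} proved \eqref{Pu} for $(a,b)=(0,0)$. The case $(0,1)$ was treated in \cite{GLMST11}, and \eqref{Wi} was derived in that setting in \cite{CGPST17}. Carey, Gesztesy, Levitina, and Sukochev \cite[Theorems 4.1 and 5.4]{CGLS16}, whose paper is our point of departure, reached $(1,1)$. Carey, Levitina, Potapov, and Sukochev \cite{CLPS22} then reached $(0,p+1)$ for every $p$. Both papers concern bounded perturbations subject to further conditions.

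Most recently, F\"urst and Kevo \cite{FK26} admitted unbounded perturbations that are not relatively compact. They assume \eqref{old} with $(a,b)=(1/2,\alpha-1/2)$ for some $\alpha>1$, that $\dom(\jb{A(t)}^\alpha)$ is independent of $t$, and that $A(\cdot)$ is absolutely continuous, with locally square integrable derivative, in the Hilbert scale of $A_-$ up to order $\alpha$. They obtain a heat trace formula and identify the Witten index with a generalized spectral flow.

\emph{We show that no condition of the type \eqref{old} is needed: for every path that is continuous in $\cB(\cW,\cH)$ up to $t=\pm\infty$, formula \eqref{Pu} holds as soon as both spectral shift functions exist} (Theorem \ref{tmain}). The two remaining trace class assumptions are exactly those which give \eqref{LK} a meaning. The constant in $\xi(\,\cdot\,;A_+,A_-)$ is prescribed in terms of the path alone (Definition \ref{dnorm}), and it is the constant of \cite{CGLS16} in the setting of that paper.

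Three further results complement this theorem. First, in Section \ref{s5} we give criteria for the existence of both spectral shift functions which involve only bounded energy intervals, and which cover the settings listed above. For straight paths, the existence of $\xi(\,\cdot\,;A_+,A_-)$ implies that of $\xi(\,\cdot\,;\bsH_2,\bsH_1)$, and hence \eqref{Pu} (Corollary \ref{cline}). Second, we deduce \eqref{Wi} and its analogs for higher resolvent powers and the semigroup. Here Lebesgue points can be replaced by the convergence of symmetric means, which is also necessary under a one-sided bound (Theorem \ref{tWi}). Third, the common domain cannot be dispensed with: Example \ref{ecounter} exhibits a smooth path with varying domains for which both spectral shift functions exist and \eqref{Pu} fails for every choice of the constant.

\section{The Strategy of the Proof}\label{s2}

The proofs in \cite{CGLS16} and \cite{CLPS22} approximate $A'(t)$ by trace class operators. As we have no derivative at our disposal, we instead express the trace as a homotopy invariant.

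$\mathbf{I}$. For suitable $f$, we construct from $\bsD_\bsA$ a projection $P$ in $L^2(\bbR;\cH)\oplus L^2(\bbR;\cH)$ whose diagonal entries are $f(\bsH_1)$ and $I-f(\bsH_2)$.

$\mathbf{II}$. Let $P_s$ be the projection for the translated path $A(s+\cdot)$, and let $\chi$ be a smooth cutoff to the negative half-line. Then $\tr(f(\bsH_1)-f(\bsH_2))$ is the real-valued winding number of the path of unitaries $s\mapsto\exp(2\pi iP_s\chi P_s)$. The point is that $dP_s/ds$, while not known to be trace class, is the sum of two operators which are trace class in Sobolev spaces of orders $1$ and $-1$.

$\mathbf{III}$. The winding number is unchanged by deformations through compact perturbations. We may therefore replace $A(s+t)$ by $A(s+\varepsilon t)$ and let $\varepsilon$ go to $0$.

$\mathbf{IV}$. For $\varepsilon=0$ the unitaries are functions of $A(s)$. Their winding number is an integral of $\xi(\,\cdot\,;A_+,A_-)$ against a universal kernel, which is identified from the case $\cH=\bbC$.

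Several ingredients have a history. The passage from $P$ to $\exp(2\pi iP\chi P)$ is the exponential map of $K$-theory, familiar from the bulk--edge correspondence \cite{KRS02}. The winding number is a form of the de la Harpe--Skandalis determinant \cite{HS84}. Spectral flow is described as a winding number in \cite{Wa07}, and spectral shift functions are described by paths of unitaries in \cite{Pu01}. Recovering asymptotes from a trace class commutator by means of a flow is the idea behind the symbols in \cite{CP77}.

\smallskip
{\bf Notation.} Scalar products are linear in the second argument. We write $\cB$, $\cB_\infty$, $\cB_1$ for bounded, compact, and trace class operators, $E_S(\cdot)$ for the spectral measure of $S$, and $\oR=[-\infty,\infty]$. Moreover, $p=-i\,d/dt$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Constants $C$ may change from line to line. We fix $\rho,\zeta\in C_0^\infty((-1,1))$ with values in $[0,1]$ such that $\sum_{m\in\bbZ}\rho(t-m)^2=1$ and $\zeta=1$ near $0$, and put $\rho_m(t)=\rho(t-m)$, $\zeta_n(t)=\zeta(t/n)$. A \emph{switch function} is a real $\psi\in C^\infty(\bbR)$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

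For $\varphi\in C_0^\infty(\bbR)$ and self-adjoint $S$ we use the representations
\begin{align}
\varphi(S)&=\int(S-z)^{-1}\,dm_\varphi(z),\label{HeSj}\\
\varphi(S)&=\sum_{k\in\bbZ}c_kU_S^k,\quad U_S=I+2i(S-i)^{-1},\quad\sum_{k\in\bbZ}|kc_k|\le C\|\varphi\|_{C^2}.\label{Cay}
\end{align}
The first is the Helffer--Sj\"ostrand formula \cite[Sect.\ 2.2]{Da95}, in which $m_\varphi$ is a complex measure on a bounded subset of $\bbC\backslash\bbR$ with $\int|\mathrm{Im}(z)|^{-N}d|m_\varphi|(z)<\infty$ for all $N$. The second is a Fourier series in the Cayley transform, with $C$ depending only on a compact set containing $\supp(\varphi)$.

\section{The Basic Setup}\label{s3}

We begin with the standing assumption on the path.

\begin{hypothesis}\label{h1}
Let $\cH$ be a complex, separable Hilbert space.\\
$(i)$ $A_-$ is self-adjoint in $\cH$, and $\cW=\dom(A_-)$ carries the graph norm.\\
$(ii)$ For each $t\in\oR$, $A(t)$ is self-adjoint on $\cW$, with $A(\pm\infty)=A_\pm$, and the map $\oR\ni t\mapsto A(t)\in\cB(\cW,\cH)$ is norm continuous.
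\end{hypothesis}

By compactness of $\oR$, the graph norms of the operators $A(t)$ are uniformly equivalent. In particular,
\begin{equation}\label{graph}
\big\|(A_--ir)(A(t)\pm ir)^{-1}\big\|\le C,\quad t\in\oR,\ r\ge1.
\end{equation}
In $\cE=L^2(\bbR;\bbC^2)\otimes\cH$ put $\Lambda=(I+p^2+A_-^2)^{1/2}$. Let $\cE^1\subset\cE^0=\cE\subset\cE^{-1}$ be the spaces with norms $\|u\|_{\cE^j}=\|\Lambda^ju\|$. The translations $(e^{isp}u)(t)=u(t+s)$ form a strongly continuous unitary group on each of them. For $(s,\varepsilon)\in\oR\times[0,1]$ we introduce
\begin{equation}
Q_{s,\varepsilon}=\sigma_1A(s+\varepsilon t)+\sigma_2p,\quad\dom(Q_{s,\varepsilon})=\cE^1,\qquad Q=Q_{0,1}.
\end{equation}
These operators anticommute with $\sigma_3$. Their self-adjointness is essentially known (cf.\ \cite{Du19}); we give the proof since we need uniform bounds.

\begin{lemma}\label{lsa}
Assume Hypothesis \ref{h1}. Then $Q_{s,\varepsilon}$ is self-adjoint, and $\Lambda(Q_{s,\varepsilon}\pm i)^{-1}$ is bounded uniformly in $(s,\varepsilon)$.
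\end{lemma}
\begin{proof}
By the Fourier transform and the spectral theorem, $Q_{s,0}$ is self-adjoint with square $p^2+A(s)^2$. Hence $\|\Lambda(Q_{s,0}-i\mu)^{-1}\|\le C$ for all $s$ and all real $\mu$ with $|\mu|\ge1$. For $\delta>0$ put
\[
T=\sum_{m\in\bbZ}\rho_m(t/\delta)\,(Q_{s+\varepsilon\delta m,0}-i\mu)^{-1}\rho_m(t/\delta).
\]
Since the supports have bounded overlap, $\|\Lambda T\|\le C_\delta$ and
\[
\|(Q_{s,\varepsilon}-i\mu)T-I\|\le C\sup_{|t-t'|\le\delta}\|A(t)-A(t')\|_{\cB(\cW,\cH)}+C(\delta|\mu|)^{-1}.
\]
Choose $\delta$ small and then $|\mu|$ large, so that the right-hand side is at most $1/2$. Then $Q_{s,\varepsilon}-i\mu$ has a uniformly bounded right inverse $\cE\to\cE^1$, for both signs of $\mu$. As $Q_{s,\varepsilon}$ is symmetric, the assertions follow.
\end{proof}

Thus $\bsD_\bsA$ is closed, $\bsD_\bsA^*=-d/dt+\bsA$ on $\dom(\bsD_\bsA)$, and
\[
Q=\begin{pmatrix}0&\bsD_\bsA^*\\ \bsD_\bsA&0\end{pmatrix},\quad Q^2=\begin{pmatrix}\bsH_1&0\\0&\bsH_2\end{pmatrix}.
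\]
For nonreal $z$, $Q_{s,\varepsilon}-z$ is an isomorphism $\cE^1\to\cE$ and, by duality, $\cE\to\cE^{-1}$.

\begin{hypothesis}\label{h2}
In addition to Hypothesis \ref{h1}, assume that\\
$(i)$ the pair $(\bsH_2,\bsH_1)$ has a spectral shift function,\\
$(ii)$ the pair $(A_+,A_-)$ has a spectral shift function.
\end{hypothesis}

The next lemma extracts from $(i)$ the information that replaces \eqref{old}.

\begin{lemma}\label{lder}
Assume Hypothesis \ref{h2} and let $\varphi\in C_0^\infty(\bbR)$. Then there exist $X_\pm\in\cB_1(\cE^{\pm1})$ such that, with $X_\pm(s)=e^{isp}X_\pm e^{-isp}$,
\begin{equation}\label{der}
\varphi(Q_{s,1})-\varphi(Q_{s',1})=\int_{s'}^s[X_+(r)+X_-(r)]\,dr,\quad s,s'\in\bbR,
\end{equation}
as operators from $\cE^1$ to $\cE^{-1}$.
\end{lemma}
\begin{proof}
For $T\in\cB(\cE)$ put $\delta(T)=i(pT-Tp)\in\cB(\cE^1,\cE^{-1})$. Since $Q_{s,1}=e^{isp}Qe^{-isp}$, it suffices to write $\delta(\varphi(Q))=X_++X_-$. On $\dom(\bsD_\bsA)$ consider the form
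\[
\mathfrak s(u,v)=i(pu,\bsA v)-i(\bsA u,pv)=\tfrac12\big[(\bsD_\bsA^*u,\bsD_\bsA^*v)-(\bsD_\bsA u,\bsD_\bsA v)\big],
\]
regarded as a map into the dual space, and let $S=\sigma_1\otimes\mathfrak s\in\cB(\cE^1,\cE^{-1})$. Then $(u,Sv)=i(pu,Qv)-i(Qu,pv)$ on $\cE^1$. Hence $R_z=(Q-z)^{-1}$ satisfies $\delta(R_z)=-R_zSR_z$.

For $g\in C_0^\infty(\bbR)$ and $g_1(\lambda)=(\lambda+1)g(\lambda)$,
\begin{align*}
2g(\bsH_1)\,\mathfrak s\,(\bsH_2+I)^{-1}&=g(\bsH_1)-g_1(\bsH_1)(\bsH_2+I)^{-1}\\
&=[g(\bsH_1)-g(\bsH_2)]-[g_1(\bsH_1)-g_1(\bsH_2)](\bsH_2+I)^{-1}
\end{align*}
is trace class, and so is $g(\bsH_2)\,\mathfrak s\,(\bsH_1+I)^{-1}$. Thus $g(Q^2)S(Q^2+I)^{-1}$ is trace class for all $g$, and consequently
\begin{equation}\label{gS}
g(Q)S(Q^2+I)^{-1}\in\cB_1(\cE),\quad g\in C_0^\infty(\bbR).
\end{equation}
Now choose a real $g\in C_0^\infty(\bbR)$ with $g\varphi=\varphi$. By the Leibniz rule, $\delta(\varphi(Q))=X_++X_-$, where $X_+=g(Q)\delta(\varphi(Q))$ and $X_-=\delta(g(Q))\varphi(Q)$. By \eqref{HeSj} and \eqref{gS},
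\[
(Q-i)X_+(Q-i)^{-1}=-\int R_z\big[(Q-i)g(Q)S(Q^2+I)^{-1}\big](Q+i)R_z\,dm_\varphi(z)
\]
lies in $\cB_1(\cE)$, that is, $X_+\in\cB_1(\cE^1)$. In the same way $\overline\varphi(Q)\delta(g(Q))\in\cB_1(\cE^1)$, and its adjoint in $\cE^{-1}$ is $X_-$.
\end{proof}

\begin{lemma}\label{lcomp}
Assume Hypothesis \ref{h2}. Then
\begin{equation}\label{comp}
\jb{A_-}^{-1}[A(t)-A(t')]\jb{A_-}^{-1}\in\cB_\infty(\cH),\quad t,t'\in\oR.
\end{equation}
Hence $F(A(t))-F(A_-)$ is compact and norm continuous in $t\in\oR$ for every continuous $F$ vanishing at infinity.
\end{lemma}
\begin{proof}
Let $s\in\bbR$ and $Y=(Q_{s,1}-i)^{-1}-(Q-i)^{-1}$. Approximating $(x-i)^{-1}$ uniformly by test functions, one infers from \eqref{der} that $\Lambda^{-1}Y\Lambda^{-1}$ is compact. As $\Lambda Y$ and $\Lambda Y^*$ are bounded, $Y$ is the norm limit of $E_\Lambda([0,n])YE_\Lambda([0,n])$, and so it is compact. Therefore $Q_{s,1}-Q\colon\cE^1\to\cE^{-1}$ is compact. Testing on vectors $\eta\otimes\jb{A_-}^{-1}x$, $x\in\cH$, one finds
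\[
\int_\bbR|\eta(t)|^2\jb{A_-}^{-1}[A(t+s)-A(t)]\jb{A_-}^{-1}\,dt\in\cB_\infty(\cH),\quad\eta\in C_0^\infty(\bbR).
\]
Continuity of the path yields \eqref{comp}. The last assertion follows for resolvents from the resolvent identity, and then in general by the Stone--Weierstrass theorem.
\end{proof}

Appendix \ref{sA} assigns a number $\wind(u)$ to every norm continuous path $u$ of invertible operators which differ from one another by compact operators, and whose endpoints $u_\pm$ differ by a trace class operator. It is the value of $(2\pi i)^{-1}\ln(\det(u_+u_-^{-1}))$ selected by the path. Lemma \ref{lcomp} therefore permits the following normalization.

\begin{definition}\label{dnorm}
Assume Hypothesis \ref{h2}. The constant in $\xi(\,\cdot\,;A_+,A_-)$ is fixed by requiring, for one switch function $\psi$, that
\begin{equation}\label{norm}
\int_\bbR\xi(\nu;A_+,A_-)\psi'(\nu)\,d\nu=\wind\big(e^{2\pi i\psi(A(\cdot))}\big).
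\end{equation}
\end{definition}

Two switch functions differ by an element of $C_0^\infty(\bbR)$. By \eqref{LK} and Lemma \ref{lwind}\,$(i)$,\,$(iv)$, relation \eqref{norm} then holds for all of them.

\begin{remark}\label{rnorm}
If $A(t)-A_-$ is continuous in trace norm, Lemma \ref{lwind}\,$(iv)$ shows that the right-hand side of \eqref{norm} equals $\tr(\psi(A_+)-\psi(A_-))$. One thus obtains Krein's integrable spectral shift function.

In \cite{CGLS16}, $A(t)-A_-$ is bounded, and $\xi(\,\cdot\,;A_+,A_-)$ is defined as the limit in $L^1(\bbR;\jb{\nu}^{-2}d\nu)$ of Krein's functions for the pairs $(A_-+B_n,A_-)$, where $B_n=\jb{A_-/n}^{-1}B\jb{A_-/n}^{-1}$ and $B=A_+-A_-$. This agrees with \eqref{norm}. Indeed, a linear homotopy deforms $A(\cdot)$ into the segment $A_-+rB$, $r\in[0,1]$. By \eqref{comp}, the segments $A_-+rB_n$ converge to it uniformly in the norm resolvent sense, and at $r=1$ the resolvents converge in trace norm \cite[Lemma 3.7]{CGLS16}. It remains to apply \eqref{Cay} and Lemma \ref{lwind}\,$(ii)$.\hfill$\diamond$
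\end{remark}

\section{Expressing $\xi(\,\cdot\,;\bsH_2,\bsH_1)$ Through $\xi(\,\cdot\,;A_+,A_-)$}\label{s4}

We can now state the principal result.

\begin{theorem}\label{tmain}
Assume Hypothesis \ref{h2} and normalize $\xi(\,\cdot\,;A_+,A_-)$ by \eqref{norm}. Then \eqref{Pu} holds. Equivalently, for all $f\in C_0^\infty(\bbR)$,
\begin{equation}\label{trf}
\tr(f(\bsH_1)-f(\bsH_2))=\int_\bbR\xi(\nu;A_+,A_-)\kappa_f(\nu)\,d\nu,\quad \kappa_f(\nu)=-\frac1\pi\int_{\nu^2}^\infty\frac{f'(\lambda)\,d\lambda}{(\lambda-\nu^2)^{1/2}}.
\end{equation}
\end{theorem}

The proof requires four lemmas, in which Hypothesis \ref{h2} is assumed. For $j,k\in\{-1,0,1\}$ let $\cE^{j,k}=\jb t^{-k}\cE^j$, with norm $\|\jb t^ku\|_{\cE^j}$. Uniformly in $s\in\bbR$,
\begin{equation}\label{loc}
\big\|\jb{t-s}^ku\big\|_{\cE^j}^2\asymp\sum_{m\in\bbZ}\jb{m-s}^{2k}\|\rho_mu\|_{\cE^j}^2;
\end{equation}
this is elementary for $j=0,1$ and follows by duality for $j=-1$. Let $\fM$ be the Banach algebra of operators that are bounded on all nine spaces $\cE^{j,k}$. Let $\fL$ be its two-sided ideal of operators that are bounded from $\cE^{j,-1}$ to $\cE^{j,1}$ for each $j$. Both carry their natural norms. Fix a real $\chi\in C^\infty(\bbR)$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$. Then $\chi\in\fM$ and $\chi(1-\chi)\in\fL$.

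\begin{lemma}\label{lloc}
Let $\varphi\in C_0^\infty(\bbR)$ and $T=\varphi(Q_{s,\varepsilon})$. Then $T\in\cB(\cE^{-1,k},\cE^{1,k})$ for each $k$, and $[\chi,T]\in\fL$, with bounds uniform in $(s,\varepsilon)$.
\end{lemma}
\begin{proof}
We claim that, for every $N\in\bbN$,
\begin{equation}\label{offd}
\|\rho_mT\rho_n\|_{\cB(\cE^{-1},\cE^1)}\le C_N\jb{m-n}^{-N}.
\end{equation}
For $|m-n|\le3$ this follows from Lemma \ref{lsa}. Otherwise choose a bounded smooth $\eta$ with $\eta\rho_m=\rho_m$, $\eta\rho_n=0$, and $|\eta'|\le C|m-n|^{-1}$. Then $\rho_mT\rho_n=\rho_m\,\mathrm{ad}_\eta^N(T)\rho_n$, where $\mathrm{ad}_\eta=[\eta,\,\cdot\,]$. The resolvent $R_z$ of $Q_{s,\varepsilon}$ satisfies $\mathrm{ad}_\eta^N(R_z)=N!\,R_z(-i\sigma_2\eta'R_z)^N$, so \eqref{HeSj} and Lemma \ref{lsa} give \eqref{offd}.

The first assertion follows from \eqref{loc}, \eqref{offd}, and Schur's test. So does the second, since $[\chi,T]=\chi T(1-\chi)-(1-\chi)T\chi$, and $\jb m\jb n\le C\jb{m-n}^2$ whenever $\chi\rho_m\ne0$ and $(1-\chi)\rho_n\ne0$.
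\end{proof}

Let $\vartheta\in C^\infty(\bbR)$ be real and odd, equal to $0$ near $0$ and to $\pi/2$ near $+\infty$. Choose $f\in C_0^\infty(\bbR)$ with
\begin{equation}\label{fth}
f(x^2)=\cos^2(\vartheta(x)),\quad x\in\bbR,
\end{equation}
and put $\varphi=(1+e^{2i\vartheta})/2\in C_0^\infty(\bbR)$ and $P^0=(I-\sigma_3)/2$. We introduce the orthogonal projections
\[
P_{s,\varepsilon}=e^{i\vartheta(Q_{s,\varepsilon})}(I-P^0)e^{-i\vartheta(Q_{s,\varepsilon})}=P^0+\varphi(Q_{s,\varepsilon})\sigma_3
\]
and the unitary operators
\[
w_{s,\varepsilon}=\exp(2\pi iP_{s,\varepsilon}\chi P_{s,\varepsilon}),\quad w^0=\exp(2\pi i\chi P^0).
\]
As the even part of $\varphi$ is $\cos^2(\vartheta)$, the diagonal entries of $P_{0,1}-P^0$ are $f(\bsH_1)$ and $-f(\bsH_2)$. The next lemma says that $w_{s,\varepsilon}$ responds to changes in $P_{s,\varepsilon}$ only near $t=0$.

\begin{lemma}\label{ldiff}
Let $P,\widetilde P$ be any two of the projections $P_{s,\varepsilon}$, $P^0$, with associated unitaries $w,\widetilde w$, and let $\Delta=P-\widetilde P$. Then
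\begin{equation}\label{Gam}
w-\widetilde w=\sum_{l}(\alpha_l\Delta\beta_l+\beta_l'\Delta\alpha_l'),\quad\sum_l\big(\|\alpha_l\|_\fL\|\beta_l\|_\fM+\|\beta_l'\|_\fM\|\alpha_l'\|_\fL\big)\le C,
\end{equation}
with $C$ independent of $P,\widetilde P$. In particular, $w_{s,\varepsilon}-w^0$ is uniformly bounded from $\cE^{-1,-1}$ to $\cE^{1,1}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lloc}, the projections are bounded in $\fM$, and $[\chi,P]$ and $\chi P(1-\chi)=\chi(1-\chi)P+\chi[\chi,P]$ are bounded in $\fL$. Put $a=P\chi P$ and $b=a-a^2=P\chi P(1-\chi)P\in\fL$, and define $\widetilde a,\widetilde b$ similarly. With the entire function $\gamma(z)=(e^{2\pi iz}-1)/(z-z^2)$,
\begin{equation}\label{wb}
w-\widetilde w=(b-\widetilde b)\gamma(a)+\widetilde b\,[\gamma(a)-\gamma(\widetilde a)].
\end{equation}
Expanding $\gamma$ in its power series and using $a-\widetilde a=\Delta\chi P+\widetilde P\chi\Delta$, one sees that the second term has the required form. In the first term,
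\[
b-\widetilde b=\Delta\chi P(1-\chi)P+\widetilde P\chi\Delta(1-\chi)P+\widetilde P\chi\widetilde P(1-\chi)\Delta,
\]
and only the middle summand needs attention. Since $\widetilde P\Delta P=0$, it equals
\[
-[\chi,\widetilde P]\Delta(1-\chi)P-\chi\widetilde P\Delta[\chi,P].
\]
This proves \eqref{Gam}. For the last assertion take $\widetilde P=P^0$ and apply Lemma \ref{lloc} to $\Delta$.
\end{proof}

Let $\cK=L^2(\bbR;\bbC^2)$, and denote by $v(\nu)\in\cB(\cK)$ the unitary $w_{s,\varepsilon}$ belonging to $\cH=\bbC$ and the constant path $A(t)=\nu$. In a spectral representation of $A(s)$, the operator $w_{s,0}$ acts as multiplication by $v(\nu)$. We write $w_{s,0}=v(A(s))$.

\begin{lemma}\label{lfreeze}
$(i)$ One has $v-w^0\in C_0^\infty(\bbR;\cB_1(\cK))$.\\
$(ii)$ The map $(s,\varepsilon)\mapsto w_{s,\varepsilon}$ is norm continuous on $\oR\times[0,1]$, and any two of its values differ by a compact operator.
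\end{lemma}
\begin{proof}
$(i)$ Here $\Delta=P-P^0$ is a Fourier multiplier whose symbol is a $C_0^\infty$-function of $(\nu,p)$. Hence $v(\nu)=w^0$ for large $|\nu|$. The operators $[\chi,\Delta]$ and $\chi(1-\chi)\Delta$ have Schwartz class kernels depending smoothly on $\nu$, so they and their adjoints are smooth $\cB_1(\cK)$-valued functions. Use \eqref{wb} with $\widetilde P=P^0$, so that $\widetilde b=P^0\chi(1-\chi)$. Both $\widetilde b(a-\widetilde a)$ and
\[
b-\widetilde b=P[\chi,\Delta](1-\chi)P+\Delta\chi(1-\chi)P+P^0\chi(1-\chi)\Delta
\]
are smooth in $\cB_1(\cK)$. Since $\widetilde b$ commutes with $\widetilde a$, so is
\[
\widetilde b\,[\gamma(a)-\gamma(\widetilde a)]=\frac1{2\pi i}\oint\gamma(z)(z-\widetilde a)^{-1}\,\widetilde b(a-\widetilde a)(z-a)^{-1}dz,
\]
where the contour is a large circle.

$(ii)$ Let $R,\widetilde R$ be the resolvents of $Q_{s,\varepsilon}$, $Q_{\tilde s,\tilde\varepsilon}$ at a nonreal point, and $V=Q_{\tilde s,\tilde\varepsilon}-Q_{s,\varepsilon}$. Both $[\zeta_n,R]$ and $\jb t^{-1}(1-\zeta_n)$ have norm $O(1/n)$. Hence, uniformly in the parameters,
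\[
\jb t^{-1}(R-\widetilde R)=\jb t^{-1}R\,\zeta_nV\widetilde R+O(1/n).
\]
For fixed $n$, $\|\zeta_nV\Lambda^{-1}\|\to0$ as $(\tilde s,\tilde\varepsilon)\to(s,\varepsilon)$.

Moreover, $\Lambda^{-1}\zeta_nV\Lambda^{-1}$ is compact. Indeed, since $V\Lambda^{-1}$ is bounded and $\zeta_nV$ is symmetric, this operator is the norm limit of its compressions by $E_\Lambda([0,k])$, $k\in\bbN$. These factor through $\jb p^{-1}K(t)\jb p^{-1}$ with $K=\zeta_n\jb{A_-}^{-1}V\jb{A_-}^{-1}$. By \eqref{comp}, $K$ is a continuous, compactly supported function with compact values, so $\jb p^{-1}K(t)\jb p^{-1}$ is compact.

Thus $\jb t^{-1}(R-\widetilde R)$ is compact and tends to $0$ as $(\tilde s,\tilde\varepsilon)\to(s,\varepsilon)$. Since $\varphi$ is a uniform limit of linear combinations of functions $(\,\cdot\,-z)^{-1}$, the same holds for $\jb t^{-1}\Delta$, where $\Delta=P_{s,\varepsilon}-P_{\tilde s,\tilde\varepsilon}$, and for its adjoint $\Delta\jb t^{-1}$. Now apply \eqref{Gam}, noting that $\alpha\jb t$ and $\jb t\alpha$ have norm at most $\|\alpha\|_\fL$ in $\cE$.
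\end{proof}

By Lemma \ref{lfreeze} and Lemma \ref{lloop}, the endpoints $w_{\pm\infty,\varepsilon}=v(A_\pm)$ differ by a trace class operator, and each path $s\mapsto w_{s,\varepsilon}$ has a winding number.

\begin{lemma}\label{ltrace}
One has $\wind(w_{\,\cdot\,,1})=\tr(f(\bsH_1)-f(\bsH_2))$.
\end{lemma}
\begin{proof}
We write $P_s,w_s$ for $P_{s,1},w_{s,1}$, put $a_s=P_s\chi P_s$, and denote $d/ds$ by a dot. By Lemma \ref{lder} (absorbing $\sigma_3$ into $X_\pm$), $\dot P_s=X_+(s)+X_-(s)$, where $X_\pm(s)=e^{isp}X_\pm e^{-isp}$ is continuous in $\cB_1(\cE^{\pm1})$.

\emph{Step 1: Regularization.} Put $\Phi_n=\zeta_n(I+n^{-2}\Lambda^2)^{-1}\zeta_n$, which maps $\cE^{-1,-1}$ boundedly into $\cE^{1,1}$. The commutator of $t$ and $(I+n^{-2}\Lambda^2)^{-1}$ has norm $O(1/n)$ in each $\cE^j$. Hence $\Phi_n$ is bounded in $\fM$ and tends strongly to $I$ in each $\cE^{j,k}$. Moreover, $I-\Phi_n$ has norm $O(1/n)$ from $\cE^{1,1}$ to $\cE$, and by duality from $\cE$ to $\cE^{-1,-1}$. If $\cX$ is one of the nine spaces, cyclicity of the trace gives
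\begin{equation}\label{cyc}
\tr_\cE(N\Phi_nT\Phi_n)=\tr_\cX(\Phi_nN\Phi_nT),\quad N\in\fM,\ T\in\cB_1(\cX).
\end{equation}

Let $w_s^n=w^0+Y_n$ with $Y_n=\Phi_n(w_s-w^0)\Phi_n$. By Lemma \ref{ldiff}, $w^n_s\to w_s$ in $\cB(\cE)$ uniformly in $s$, so $w_s^n$ is invertible for large $n$. Writing $x=(w^0)^{-1}\in\fM$, one has
\[
(w_s^n)^{-1}=x-xY_nx+xY_n(w_s^n)^{-1}Y_nx.
\]
Here $Y_n\colon\cE^{-1,-1}\to\cE^{1,1}$ is uniformly bounded and converges strongly to $w_s-w^0$. Hence $(w_s^n)^{-1}$ is uniformly bounded in $\fM$ and tends strongly to $w_s^{-1}$ in each $\cE^{j,k}$. Finally, $\Phi_n(w_\infty-w_{-\infty})\Phi_n\to w_\infty-w_{-\infty}$ in trace norm, so Lemma \ref{lwind}\,$(ii)$ yields
\begin{equation}\label{wlim}
\wind(w_{\,\cdot})=\lim_{n\to\infty}\wind(w^n_{\,\cdot}).
\end{equation}

\emph{Step 2: The logarithmic derivative.} In $\cE^{\pm1}$ the operators $P_s$ and their adjoints are strongly continuous in $s$. Thus Duhamel's formula gives $\dot w_s=T_+(s)+T_-(s)$, where
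\[
T_\pm(s)=2\pi i\int_0^1e^{2\pi i(1-r)a_s}[P_s\chi X_\pm(s)+X_\pm(s)\chi P_s]e^{2\pi ira_s}\,dr
\]
is continuous in $\cB_1(\cE^{\pm1})$. So $w^n_s$ is continuously differentiable in the trace norm of $\cE$. By \eqref{cyc} and Step 1, $I_n(s)=(2\pi i)^{-1}\tr((w^n_s)^{-1}\dot w^n_s)$ converges for each $s$ to
\begin{equation}\label{Is}
I_\infty(s)=\frac1{2\pi i}\sum_\pm\tr_{\cE^{\pm1}}\big(w_s^{-1}T_\pm(s)\big)=\sum_\pm\tr_{\cE^{\pm1}}\big(\chi[X_\pm(s)P_s+P_sX_\pm(s)]\big).
\end{equation}

\emph{Step 3: A majorant.} Consider the continuous function
\[
\mu(s)=\sum_\pm\|X_\pm(s)\|_{\cB_1(\cE^{\pm1,1},\,\cE^{\pm1,-1})}.
\]
By \eqref{loc}, $\int_\bbR\|e^{isp}u\|_{\cE^{j,-1}}^2ds\le C\|u\|_{\cE^j}^2$. A rank one operator $(u',\cdot\,)u$ in $\cE^j$, with $u\in\cE^j$ and $u'\in\cE^{-j}$, contributes at most $\|e^{isp}u\|_{\cE^{j,-1}}\|e^{isp}u'\|_{\cE^{-j,-1}}$ to $\mu(s)$. The Schmidt expansions of $X_\pm$ and Cauchy's inequality therefore show that $\mu\in L^1(\bbR)$.

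Insert $\Delta=\sum_\pm\int_{s'}^sX_\pm(r)\,dr$, $s'<s$, into \eqref{Gam}. This expresses $w_s-w_{s'}$ as a sum of four operators which are trace class in the spaces $\cE^{j,k}$, $j,k=\pm1$, with trace norms at most $C\int_{s'}^s\mu(r)\,dr$. (The terms $\alpha_l\Delta\beta_l$ belong to $k=1$, the others to $k=-1$.) Using \eqref{cyc} and letting $s'\uparrow s$, one obtains
\[
\|\dot w^n_s\|_1\le C_n\mu(s),\quad|I_n(s)|\le C\mu(s),
\]
with $C$ independent of $n$. By \eqref{wlim}, Lemma \ref{lwind}\,$(iii)$, and dominated convergence, $\wind(w_{\,\cdot})=\int_\bbR I_\infty(s)\,ds$.

\emph{Step 4: Evaluation.} Since $\dot P_s=\dot P_sP_s+P_s\dot P_s$, \eqref{cyc} and \eqref{Is} show that $\tr_\cE(\Phi_n\chi\dot P_s\Phi_n)\to I_\infty(s)$ boundedly. Hence
\[
\int_{-L}^LI_\infty(s)\,ds=\lim_{n\to\infty}\tr_\cE\big(\Phi_n\chi(P_L-P_{-L})\Phi_n\big).
\]
The operators $\Phi_n$ and $\chi$ are scalar with respect to $\bbC^2$. The diagonal entries of $P_s-P^0$ add up to $e^{isp}Me^{-isp}$, where $M=f(\bsH_1)-f(\bsH_2)$ is trace class. The limit therefore equals $\tr([\chi(t-L)-\chi(t+L)]M)$, which tends to $\tr(M)$ as $L\to\infty$.
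\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Let $f$ satisfy \eqref{fth}. By Lemmas \ref{lfreeze}\,$(ii)$ and \ref{lwind}\,$(ii)$, $\wind(w_{\,\cdot\,,\varepsilon})$ does not depend on $\varepsilon$. Combining Lemma \ref{ltrace} at $\varepsilon=1$ with Lemma \ref{lloop} at $\varepsilon=0$ yields
\begin{equation}\label{univ}
\tr(f(\bsH_1)-f(\bsH_2))=\int_\bbR\xi(\nu;A_+,A_-)\kappa(\nu)\,d\nu,\quad\kappa=\frac1{2\pi i}\tr_\cK(v^{-1}v').
\end{equation}
The function $\kappa\in C_0^\infty(\bbR)$ depends on $\vartheta$ and $\chi$ only. To identify it, take $\cH=\bbC$ and a smooth path equal to $\nu_\pm$ for large $\pm t$, where $\nu_-<\nu_+$. Then $\xi(\,\cdot\,;A_+,A_-)$ is the indicator function of $(\nu_-,\nu_+)$. In this case $\bsH_1,\bsH_2$ have trace class resolvent difference and \eqref{Pu} holds, by \cite[Theorem 1.1]{Pu08} (see also \cite{BGGSS87}). Comparison with \eqref{univ} shows that $\kappa$ and $\kappa_f$ have the same integral over every interval, so $\kappa=\kappa_f$.

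Let $\eta\in L^1_{\rm loc}([0,\infty))$ be the difference of the two sides of \eqref{Pu}. By Fubini's theorem we have proved $\int_0^\infty\eta f'\,d\lambda=0$ for all $f$ of the form \eqref{fth}. Given a real $g\in C_0^\infty((0,\infty))$, choose such an $f$ with $f=1/2$ near $\supp(g)$. Then $f+cg$ is of the same form for small $c$, whence $\int_0^\infty\eta g'\,d\lambda=0$. So $\eta$ is constant, and $\int_0^\infty f'\,d\lambda=-1$ forces $\eta=0$. This proves \eqref{Pu}, and with it \eqref{trf} for all $f\in C_0^\infty(\bbR)$.
\end{proof}

\section{Existence of the Spectral Shift Functions}\label{s5}

We next show how Hypothesis \ref{h2} can be verified in $\cH$, without any knowledge of $\dom(\bsH_j)$. The following lemma is in the spirit of Birman's local trace class criteria \cite{Bi68}.

\begin{lemma}\label{lsub}
Let $S,T$ be self-adjoint and $G,G_0$ contractions in a Hilbert space, with $\|E_S([-2,2])(I-G_0)\|\le1/2$. Suppose that the operators
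\[
(S-i)^{-1}G-G(T-i)^{-1},\quad[G,(T-i)^{-1}],\quad G-G^*,\quad(I-G)G_0
\]
have trace norms at most $d$. Then, for smooth $\varphi$ supported in $[-1,1]$,
\[
\|\varphi(S)(I-G)\|_1+\|\varphi(S)-G\varphi(T)\|_1\le C\|\varphi\|_{C^2}\,d,
\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Assume $\|\varphi\|_{C^2}=1$ and write $\equiv$ for equality up to trace norm $Cd$. Since $\|U_S^kG-GU_T^k\|_1\le2|k|d$ and $\|[G,U_T^k]\|_1\le2|k|d$, \eqref{Cay} gives $\varphi(S)G\equiv G\varphi(T)\equiv\varphi(T)G$. Taking adjoints of the same relation for $\overline\varphi$, and using $G^*\equiv G$, one finds $[G,\varphi(S)]\equiv0$. Likewise, $[G,g(S)]\equiv0$ for a fixed $g\in C_0^\infty((-2,2))$ with $0\le g\le1$ and $g=1$ on $[-1,1]$. Thus $Z=\varphi(S)(I-G)$ satisfies
\[
Zg(S)(I-G_0)\equiv\varphi(S)(I-G)(I-G_0)\equiv Z.
\]
Because $\|g(S)(I-G_0)\|\le1/2$, it follows that $Z\equiv0$. Hence $\varphi(S)\equiv\varphi(S)G\equiv G\varphi(T)$.
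\end{proof}

Below, $\Var_1$ denotes the total variation over $\oR$ with respect to the trace norm.

\begin{theorem}\label{tBV}
Assume Hypothesis \ref{h1}, and that $\Var_1(F(A(\cdot)))<\infty$ for all $F\in C_0^\infty(\bbR)$. Then Hypothesis \ref{h2} holds. More precisely, there are $F_0,F_1,F_2\in C_0^\infty(\bbR)$ such that, for all $r\ge1$ and all smooth $f$ supported in $[-1,1]$,
\begin{equation}\label{BV}
\big\|f(r^{-2}\bsH_2)-f(r^{-2}\bsH_1)\big\|_1\le C\|f\|_{C^2}\sum_{l=0}^2\Var_1(F_l(A(\cdot)/r)).
\end{equation}
\end{theorem}
\begin{proof}
It suffices to prove \eqref{BV}. By Lemma \ref{lsa}, $\|\bsA u\|+\|pu\|\le c\|(Q+i)u\|$ on $\cE^1$ for some $c$. Passing to the path $A(t/r)/r$ replaces $\bsA,p,Q$ by $\bsA/r,p/r,Q/r$ up to unitary equivalence, and so preserves this inequality. It therefore suffices to treat $r=1$, with $C$ and $F_l$ depending on $c$ only.

Choose real $F_l$ such that $0\le F_0,F_1\le1$, $F_0=1$ on $[-5c,5c]$, $F_1=1$ on $\supp(F_0)$, and $F_2(\nu)=\nu$ on $\supp(F_1)$. Let $d$ be the sum in \eqref{BV}. The commutator of $F_k(p)$ with the indicator function of a half-line is trace class, since its two nonzero blocks are compressions of operators with Schwartz class kernels. Its trace norm does not depend on the half-line. Approximating $F_l(A(\cdot))$ uniformly by step functions, and using lower semicontinuity of the trace norm, one obtains
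\begin{equation}\label{comm}
\|[F_k(p),F_l(\bsA)]\|_1\le Cd,\quad k,l=0,1,2.
\end{equation}

We apply Lemma \ref{lsub} with
\[
S=Q,\quad T=\sigma_1F_2(\bsA)+\sigma_2F_2(p),\quad G=F_1(p)F_1(\bsA),\quad G_0=F_0(\bsA)F_0(p).
\]
Since $\|(I-G_0^*)u\|\le(\|pu\|+\|\bsA u\|)/(5c)$, one has $\|E_Q([-2,2])(I-G_0)\|\le5^{-1/2}$. By \eqref{comm}, the operators $[G,T]$, $G-G^*$, and $(I-G)G_0=(I-F_1(p))[F_0(\bsA),F_0(p)]$ have trace norms at most $Cd$. As maps $\cE\to\cE^{-1}$,
\[
(Q-T)G=\sigma_1(\bsA-F_2(\bsA))[F_1(p),F_1(\bsA)],
\]
and $(Q-i)^{-1}\sigma_1\bsA$ has norm at most $c$ in $\cE$. Hence
\[
(Q-i)^{-1}G-G(T-i)^{-1}=(Q-i)^{-1}\big([G,T]-(Q-T)G\big)(T-i)^{-1}
\]
also has trace norm at most $Cd$. The lemma yields $\|f(Q^2)-Gf(T^2)\|_1\le C\|f\|_{C^2}d$.

Finally, $T^2=\diag(T_1,T_2)$ with $T_1-T_2=2i[F_2(\bsA),F_2(p)]$. By \eqref{Cay} and \eqref{comm}, $\|f(T_1)-f(T_2)\|_1\le C\|f\|_{C^2}d$. As $G$ is scalar with respect to $\bbC^2$, subtracting the diagonal entries of $f(Q^2)$ proves \eqref{BV}.
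\end{proof}

We call the path \emph{absolutely continuous} if $A(t)x-A(t')x=\int_{t'}^tA'(s)x\,ds$ for $x\in\cW$ and $t,t'\in\bbR$, where the operators $A'(s)\in\cB(\cW,\cH)$ are symmetric and have locally integrable norm. In that case we put $E_t(r)=E_{A(t)}([-r,r])$ and
\begin{align*}
N(r)&=\int_\bbR\big\|E_t(r)A'(t)(A_--ir)^{-1}\big\|_1\,dt,\\
N_-(r)&=\int_\bbR\big\|E_{-\infty}(r)A'(t)(A_--ir)^{-1}\big\|_1\,dt,\quad r\ge1.
\end{align*}

\begin{theorem}\label{tAC}
Assume Hypothesis \ref{h1}, and that the path is absolutely continuous.\\
$(i)$ If $N(r)<\infty$ for all $r\ge1$, then Hypothesis \ref{h2} and \eqref{Pu} hold, and
\begin{equation}\label{BS}
\int_\bbR\xi(\nu;A_+,A_-)F(\nu)\,d\nu=\int_\bbR\tr\big(F(A(t))A'(t)E_t(r)\big)\,dt,\quad F\in C_0^\infty((-r,r)).
\end{equation}
$(ii)$ If $N(r)\le Cr^q$ for some $q\ge0$, then $(\bsH_1+\tau)^{-m}-(\bsH_2+\tau)^{-m}$ and $e^{-\tau\bsH_1}-e^{-\tau\bsH_2}$ are trace class for all $\tau>0$ and $m>q/2$, and
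\begin{equation}\label{heat}
\tr\big(e^{-\tau\bsH_1}-e^{-\tau\bsH_2}\big)=\Big(\frac\tau\pi\Big)^{1/2}\int_\bbR\tr\big(e^{-\tau A(t)^2/2}A'(t)e^{-\tau A(t)^2/2}\big)\,dt.
\end{equation}
$(iii)$ If $\|A'(\cdot)\|_{\cB(\cW,\cH)}\in L^1(\bbR)$, then there are $C,M\ge1$ with $N(r)\le CN_-(Mr)$ for all $r\ge1$.
\end{theorem}
\begin{proof}
$(i)$ Write $A=A(t)$ and $U=U_{A/r}$, so that $U'=-2ir(A-ir)^{-1}A'(A-ir)^{-1}$. Let $F,g\in C_0^\infty((-1,1))$, with $g$ real and equal to $1$ near $\supp(F)$. Then
\begin{equation}\label{Leib}
[F(A/r)]'=g(A/r)[F(A/r)]'+[g(A/r)]'F(A/r).
\end{equation}
Expand the derivatives on the right by \eqref{Cay}. Each $(U^k)'$ is a sum of $|k|$ terms $\pm U^jU'U^{k-1-j}$. Hence both terms in \eqref{Leib}, the second after taking adjoints, have trace norm at most $C_F\|E_t(r)U'\|_1$. By \eqref{graph},
\begin{equation}\label{VarN}
\Var_1(F(A(\cdot)/r))\le\int_\bbR\|[F(A/r)]'\|_1\,dt\le C_FN(r).
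\end{equation}
Thus Theorems \ref{tBV} and \ref{tmain} apply.

Next, let $\psi$ be a switch function with $\supp(\psi')\subset(-r,r)$, and write $u=e^{2\pi i\psi(A)}=I+F(A/r)$. Compute $\tr(u^{-1}u')$ from \eqref{Leib}, using the same expansions and cyclicity. The second term contributes nothing, as $g'F=0$. The first gives
\[
2\pi i\tr\big(\psi'(A)(A-ir)A'(A-ir)^{-1}\big)=2\pi i\tr\big(\psi'(A)A'E_t(r)\big).
\]
By \eqref{norm} and Lemma \ref{lwind}\,$(iii)$, \eqref{BS} holds for the functions $\psi'$, and these span $C_0^\infty((-r,r))$.

$(ii)$ Let $f(\lambda)$ be $(\lambda+\tau)^{-m}$ or $e^{-\tau\lambda}$, and put $f_k=\zeta_{4^k}f$. On $[0,\infty)$ one has $f_k-f_{k-1}=g_k(4^{-k}\,\cdot\,)$ with $\supp(g_k)\subset[0,1]$ and $\|g_k\|_{C^2}=O(4^{-km})$. By \eqref{VarN}, with $r$ replaced by a fixed multiple, the sum in \eqref{BV} is $O(r^q)$. Since $\sum_k4^{-km}2^{kq}<\infty$, the operators $f_k(\bsH_1)-f_k(\bsH_2)$ converge to $f(\bsH_1)-f(\bsH_2)$ in trace norm.

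Now let $f(\lambda)=e^{-\tau\lambda}$ and $Y(t)=e^{-\tau A^2/2}A'e^{-\tau A^2/2}$. A dyadic decomposition of the left factor shows that $\|Y(\cdot)\|_1\in L^1(\bbR)$. By \eqref{trf} and \eqref{BS},
\[
\tr(f_k(\bsH_1)-f_k(\bsH_2))=\int_\bbR\tr\big(\kappa_{f_k}(A)e^{\tau A^2}Y(t)\big)\,dt.
\]
The functions $\kappa_{f_k}(\nu)e^{\tau\nu^2}$ converge boundedly to $(\tau/\pi)^{1/2}$, which proves \eqref{heat}.

$(iii)$ Apply Lemma \ref{lsub} with $S=A(t)/(2r)$, $T=A_-/(2r)$, and $G=G_0=E_{-\infty}(Mr)$. By \eqref{graph}, its norm hypothesis holds for a large $M$ independent of $t$ and $r$. Only the first of the four operators in the lemma is nonzero, and its trace norm is at most
\[
\big\|G[A(t)-A_-](A(t)+2ir)^{-1}\big\|_1\le CN_-(Mr).
\]
Choosing $\varphi=1$ on $[-1/2,1/2]$, one obtains $\|E_t(r)(I-G)\|_1\le CN_-(Mr)$. It remains to insert $E_t(r)=E_t(r)G+E_t(r)(I-G)$ into the definition of $N(r)$.
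\end{proof}

\begin{corollary}\label{cline}
Suppose that $A(t)=A_-+\theta(t)(A_+-A_-)$ satisfies Hypothesis \ref{h1}, where $\theta$ is locally absolutely continuous with $\theta'\in L^1(\bbR)$. Then the following are equivalent:\\
$(i)$ The pair $(A_+,A_-)$ has a spectral shift function.\\
$(ii)$ $E_{A_-}([-r,r])(A_+-A_-)(A_--i)^{-1}\in\cB_1(\cH)$ for all $r>0$.\\
$(iii)$ Both $(A_+,A_-)$ and $(\bsH_2,\bsH_1)$ have spectral shift functions, and \eqref{Pu} holds.
\end{corollary}
\begin{proof}
For $g\in C_0^\infty(\bbR)$ and $g_1(\nu)=(\nu-i)g(\nu)$,
\[
g(A_-)(A_+-A_-)(A_+-i)^{-1}=[g(A_-)-g(A_+)]+[g_1(A_+)-g_1(A_-)](A_+-i)^{-1}.
\]
Hence $(i)$ implies $(ii)$. By Theorem \ref{tAC}, $(ii)$ implies $(iii)$, which contains $(i)$.
\end{proof}

\begin{remark}
Condition \eqref{old} with $\min(a,b)\le1$ implies, after taking adjoints if necessary, that $N_-(r)=O(r^{a+b-1})$. Theorem \ref{tAC} therefore applies whenever, in addition, $\|A'(\cdot)\|_{\cB(\cW,\cH)}$ is integrable, with no higher regularity. In particular, parts $(iii)$--$(vi)$ of \cite[Hypothesis 3.10]{CGLS16} are not needed for \eqref{Pu} and \eqref{Wi}. Under the hypotheses of \cite{FK26} with $\alpha>1$, interpolation gives $\|\jb{A_-}^{\alpha-1/2}E_t(r)\|\le Cr^{\alpha-1/2}$, and so $N(r)=O(r^{\alpha-1})$ directly.\hfill$\diamond$
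\end{remark}

\section{The Witten Index}\label{s6}

We treat the resolvent and semigroup regularizations together.

\begin{definition}\label{dWi}
Let $h(\lambda)=(1+\lambda)^{-m}$ with $m\in\bbN$, or $h(\lambda)=e^{-\lambda}$. Suppose that, for some $\varepsilon_0>0$,
\begin{equation}\label{hreg}
h(\bsH_1/\varepsilon)-h(\bsH_2/\varepsilon)\in\cB_1\big(L^2(\bbR;\cH)\big),\quad0<\varepsilon\le\varepsilon_0.
\end{equation}
Then $W_h(\bsD_\bsA)=\lim_{\varepsilon\downarrow0}\tr(h(\bsH_1/\varepsilon)-h(\bsH_2/\varepsilon))$, provided the limit exists.
\end{definition}

For $m=1$ this is $W_r(\bsD_\bsA)$. Theorem \ref{tAC}\,$(ii)$ gives a sufficient condition for \eqref{hreg}.

\begin{theorem}\label{tWi}
Assume Hypothesis \ref{h1} and \eqref{hreg}, and that $(A_+,A_-)$ has a spectral shift function $\xi$, normalized by \eqref{norm}.\\
$(i)$ If the limit
\begin{equation}\label{mean}
\ell=\lim_{r\downarrow0}\frac1{2r}\int_{-r}^r\xi(\nu)\,d\nu
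\end{equation}
exists, then $W_h(\bsD_\bsA)=\ell$. If $0$ is a right and a left Lebesgue point of $\xi$, then it is a right Lebesgue point of $\xi(\,\cdot\,;\bsH_2,\bsH_1)$, and \eqref{Wi} holds with $W_h$ in place of $W_r$.\\
$(ii)$ If $\xi(\nu)+\xi(-\nu)$ is essentially bounded from below or from above near $0$, then $W_h(\bsD_\bsA)$ exists if and only if the limit \eqref{mean} exists.
\end{theorem}
\begin{proof}
By Appendix \ref{sA}, \eqref{hreg} implies Hypothesis \ref{h2}\,$(i)$, so Theorem \ref{tmain} applies. Moreover, with $\eta=\xi(\,\cdot\,;\bsH_2,\bsH_1)$,
\begin{equation}\label{Dh}
\tr(h(\bsH_1/\varepsilon)-h(\bsH_2/\varepsilon))=-\int_0^\infty\eta(\lambda)\,\varepsilon^{-1}h'(\lambda/\varepsilon)\,d\lambda,
\end{equation}
and the integral converges absolutely. For each $\delta>0$, $\varepsilon^{-1}h'(\lambda/\varepsilon)/h'(\lambda/\varepsilon_0)\to0$ uniformly on $[\delta,\infty)$. Hence that interval does not contribute to the limit $\varepsilon\downarrow0$.

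$(i)$ Put $J(r)=\int_{-r}^r\xi(\nu)\,d\nu=2\ell r+o(r)$. By \eqref{Pu} and Fubini's theorem,
\begin{equation}\label{Ces}
\int_0^\lambda\eta(\lambda')\,d\lambda'=\frac2\pi\int_0^{\lambda^{1/2}}\frac{J(r)\,r\,dr}{(\lambda-r^2)^{1/2}}=\ell\lambda+o(\lambda),\quad\lambda\downarrow0.
\end{equation}
An integration by parts over $[0,1]$ shows that \eqref{Dh} tends to $\ell\int_0^\infty\lambda h''(\lambda)\,d\lambda=\ell$. In the case of Lebesgue points, $\ell$ is the mean of the two Lebesgue values. The computation \eqref{Ces}, applied to $|[\xi(\nu)+\xi(-\nu)]/2-\ell|$, then gives $\int_0^\lambda|\eta(\lambda')-\ell|\,d\lambda'=o(\lambda)$.

$(ii)$ Suppose that $W=W_h(\bsD_\bsA)$ exists. We treat a lower bound; for an upper bound one changes the signs of $\xi$ and $\eta$. Choose $\delta>0$ and $c>-W$ such that $\xi_0(\nu)=[\xi(\nu)+\xi(-\nu)]/2+c\ge0$ for $|\nu|<\delta$, and set $\xi_0=0$ elsewhere. The transform of $\xi_0$ on the right of \eqref{Pu} is locally integrable, is bounded at infinity, and equals $\eta+c$ on $(0,\delta^2)$. If it is substituted for $\eta$, the right-hand side of \eqref{Dh} therefore tends to $W+c$. In terms of
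\[
L(\tau)=(\tau/\pi)^{1/2}\int_\bbR\xi_0(\nu)e^{-\tau\nu^2}d\nu,
\]
that right-hand side is $L(1/\varepsilon)$ for the semigroup, and $\varepsilon^m\Gamma(m)^{-1}\int_0^\infty\tau^{m-1}e^{-\varepsilon\tau}L(\tau)\,d\tau$ for resolvents.

We use Karamata's theorem \cite[Theorems 1.7.1, $1.7.1'$]{BGT87}: if $\omega$ is a positive measure on $[0,\infty)$ and $\int e^{-xy}d\omega(y)\sim Kx^{-\beta}$ as $x\to0$ (resp., $x\to\infty$), with $K,\beta>0$, then $\omega([0,y])\sim Ky^\beta/\Gamma(\beta+1)$ as $y\to\infty$ (resp., $y\to0$). In the resolvent case it gives $\int_0^T\tau^{m-1}L(\tau)\,d\tau\sim(W+c)T^m/m$. Since $\tau^{-1/2}L(\tau)$ is nonincreasing, comparison with the integrals over $[T/k,T]$ and $[T,kT]$, followed by $k\downarrow1$, yields $L(T)\to W+c$. In both cases, then, $L(\tau)\to W+c$ as $\tau\to\infty$. Karamata's theorem with $\beta=1/2$ now gives $\int_{-r}^r\xi_0(\nu)\,d\nu\sim2(W+c)r$, that is, $\ell=W$.
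\end{proof}

\section{Two Examples and a Counterexample}\label{s7}

\begin{example}[Dirac operators with rough coefficients]
Let $A_-$ be the free Dirac operator, massless or not, in $L^2(\bbR^d;\bbC^n)$. Let $V\in L^\infty(\bbR^d;\bbC^{n\times n})$ be Hermitian with
\begin{equation}\label{l1L2}
\sum_{k\in\bbZ^d}\|V\|_{L^2(k+[0,1]^d)}<\infty,
\end{equation}
and put $A(t)=A_-+\theta(t)V$, where $\theta'\in L^1(\bbR)$, $\theta(-\infty)=0$, $\theta(\infty)=1$. The Birman--Solomyak estimate \cite[Theorem 4.5]{Si05} bounds $\|g(-i\nabla)V\|_1$ by a constant times the product of the norms \eqref{l1L2} of $g$ and $V$. Hence $N_-(r)=O(r^{d-1})$. Thus \eqref{Pu} and \eqref{heat} hold, and Theorem \ref{tWi} applies to the semigroup and to all $m>(d-1)/2$. No derivatives of $V$ are involved.

One may also replace $V$ by a symmetric first-order operator $\sum_jV_j\partial_j+V_0$ with bounded coefficients satisfying \eqref{l1L2}, provided all $A(t)$, $t\in\oR$, are self-adjoint on $W^{1,2}(\bbR^d;\bbC^n)$. Then $N_-(r)=O(r^d)$, and the same conclusions hold with $m>d/2$.\hfill$\diamond$
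\end{example}

\begin{example}[No intermediate spectral shift functions]
Let $b$ be real, continuous, and compactly supported, with $b(0)=1$. In $\ell^2(\bbN)$ put $A(t)=\diag(b_k(t))$, where $b_k(t)=b(2^kt)/\ln(k+1)$. Hypothesis \ref{h1} holds with $A_\pm=0$. So does Hypothesis \ref{h2}, by \eqref{Cay} and the summable bound
\[
\big\|(\sigma_1b_k+\sigma_2p-i)^{-1}-(\sigma_2p-i)^{-1}\big\|_1\le C\big\||b_k|^{1/2}\jb p^{-1}\big\|_2^2\le C2^{-k},
\]
in which $\|\cdot\|_2$ is the Hilbert--Schmidt norm. However, $A(0)-A_-$ lies in no Schatten class, and $(A(0),A_-)$ has no spectral shift function. The direct sum of this path with any path satisfying Hypothesis \ref{h2} is thus covered by Theorem \ref{tmain}, and violates \eqref{old} for all $a,b$.\hfill$\diamond$
\end{example}

\begin{example}[Failure for varying domains]\label{ecounter}
In $\ell^2(\bbZ)$, with standard basis $e_n$, let $a$ be the projection onto the closed span of $\{e_n\}_{n\ge0}$, and define $b$ and $y$ by $be_n=2^{|n|}e_n$ and $ye_n=e_{n-1}$. In $\cH=\ell^2(\bbZ)\oplus\ell^2(\bbZ)$ put
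\[
A_-=a\oplus b,\quad J_1=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\quad J_2=\begin{pmatrix}0&-y^*\\y&0\end{pmatrix}.
\]
For $l=1,2$ let $\theta_l$ be smooth, increasing from $0$ to $\pi/2$, with $\supp(\theta_l')\subset(l-1,l)$. Define
\[
A(t)=U(t)A_-U(t)^*,\quad U(t)=e^{\theta_1(t)J_1}e^{\theta_2(t)J_2}.
\]
The resolvent of $A(t)$ is smooth in norm and constant for large $\pm t$. Since $J_l^2=-I$, one has $U(\infty)=J_1J_2=-(y\oplus y^*)$, and so $A_+=yay^*\oplus y^*by$. Therefore $(A_+,A_-)$ has the spectral shift function
\begin{equation}\label{xic}
\xi(\,\cdot\,;A_+,A_-)=\mathbf 1_{(0,1)}+c,
\end{equation}
with $c$ an undetermined constant.

Define $\bsD_\bsA$ on $W^{1,2}(\bbR;\cH)\cap\dom(\bsA)$. Conjugation by $U(\cdot)$ turns it into $d/dt+A_-+Z$, where $Z=U^*U'=\theta_1'J_1+\theta_2'J_2$ is bounded. Thus $\bsD_\bsA$ is closed, and $\bsD_\bsA^*=-d/dt+\bsA$ on the same domain. The operator $Q$ turns into $Q_-+V$, with $Q_-=\sigma_1A_-+\sigma_2p$ and $V=-i\sigma_2Z$.

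If $\Pi$ is the projection onto the second summand of $\cH$, then $Z=Z\Pi+\Pi Z$. The operators $b^{-1/4}$ and $\jb p^{-1}\theta_l'\jb p^{-3/4}$ are trace class in $\ell^2(\bbZ)$ and $L^2(\bbR)$, respectively, and $\jb p^{3/4}b^{1/4}\Pi\Lambda^{-1}$ is bounded. Hence $\Lambda^{-1}V\Lambda^{-1}$ is trace class. For $\mu>0$ and $R_x=(Q_-+xV-i\mu)^{-1}$ it follows that
\[
R_1-R_0=-\int_0^1Y_x\,dx\in\cB_1(\cE),\quad Y_x=R_xVR_x.
\]
The unitary $u=(Q_-+xV-i\mu)R_x^*$ satisfies $\sigma_3Y_x\sigma_3=-uY_xu$ and $u\sigma_3u=\sigma_3$. So $\tr(\sigma_3Y_x)=-\tr(\sigma_3Y_x)=0$, an instance of the invariance found in \cite{GS88}. Reading off the diagonal entries of $R_1-R_0$, one concludes that $(\bsH_1+\mu^2)^{-1}-(\bsH_2+\mu^2)^{-1}$ is trace class with trace zero for every $\mu>0$. Hence
\[
\xi(\,\cdot\,;\bsH_2,\bsH_1)=0,\quad W_r(\bsD_\bsA)=0.
\]

By \eqref{xic}, the right-hand side of \eqref{Pu} equals $c+1/2$ for $\lambda<1$, and $c+\pi^{-1}\arcsin(\lambda^{-1/2})$ for $\lambda>1$. So \eqref{Pu} fails for every $c$. Moreover, the determinant normalization
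\[
\exp\bigg(2\pi i\int_\bbR\xi(\nu;A_+,A_-)\psi'(\nu)\,d\nu\bigg)=\det\big(e^{2\pi i\psi(A_+)}e^{-2\pi i\psi(A_-)}\big)
\]
forces $c\in\bbZ$, and for all such $c$ formula \eqref{Wi} fails as well.\hfill$\diamond$
\end{example}

\appendix
\section{Some Facts on Spectral Shift Functions and Winding Numbers}\label{sA}

We use Krein's theorem in the following form \cite[Ch.\ 8]{Ya92}. If two self-adjoint operators differ by a trace class operator, the trace formula \eqref{LK} holds with a unique real integrable $\xi$ for all $f$ with $f'\in C_0^\infty(\bbR)$. If two unitary operators differ by a trace class operator, its analog holds for smooth functions on the circle, with a real integrable $\xi$ that is unique up to a constant.

Suppose $f(S_2)-f(S_1)$ is trace class for all $f\in C_0^\infty(\bbR)$. Given a bounded open interval $J$, choose a nondecreasing switch function $\psi$ with $\psi'>0$ on $J$. The unitaries $e^{2\pi i\psi(S_j)}$ differ by a trace class operator, and each $f\in C_0^\infty(J)$ is a smooth function of $e^{2\pi i\psi}$. This gives \eqref{LK} on $J$, and on $\bbR$ after adjusting constants.

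Similarly, let $S_j\ge0$ and suppose $h(S_2)-h(S_1)$ is trace class, with $h$ as in Definition \ref{dWi}. Then $(S_2,S_1)$ has the spectral shift function equal to $-\xi(h(\lambda);h(S_2),h(S_1))$ for $\lambda>0$ and to $0$ for $\lambda<0$. Formula \eqref{LK} then also holds for $f=h$, with an absolutely convergent integral.

Next, call a norm continuous path $\{u(s)\}_{s\in\oR}$ of boundedly invertible operators \emph{admissible} if $u(s)-u_-\in\cB_\infty$ for all $s$ and $u_+-u_-\in\cB_1$, where $u_\pm=u(\pm\infty)$. An \emph{approximant} of $u$ is a path $\widetilde u$ with the same endpoints, such that $\widetilde u-u_-$ is continuous in $\cB_1$ and $\sup\|\widetilde u-u\|<(\sup\|u^{-1}\|)^{-1}$. Since $\cB_1$ is dense in $\cB_\infty$, arbitrarily close approximants exist. Approximants are invertible and form a convex set. Hence the increment of a continuous branch of
\[
(2\pi i)^{-1}\ln\big(\det\big(\widetilde u(s)u_-^{-1}\big)\big)
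\]
from $s=-\infty$ to $s=\infty$ does not depend on $\widetilde u$. This increment is $\wind(u)$.

\begin{lemma}\label{lwind}
Let $u$ and $u^n$, $n\in\bbN$, be admissible.\\
$(i)$ One has $e^{2\pi i\wind(u)}=\det(u_+u_-^{-1})$, so $\wind(u)$ is real if $u$ is unitary. The winding number is additive under pointwise products.\\
$(ii)$ If $u^n\to u$ uniformly in norm and $u^n_+-u^n_-\to u_+-u_-$ in $\cB_1$, then $\wind(u^n)\to\wind(u)$. In particular, $\wind$ is invariant under norm continuous homotopies of admissible paths with fixed endpoints.\\
$(iii)$ If $u(s)-u_-=\int_{-\infty}^su'(r)\,dr$ with $u'\in L^1(\bbR;\cB_1)$, then $2\pi i\wind(u)=\int_\bbR\tr(u^{-1}u')\,ds$.\\
$(iv)$ If $X(\cdot)$ is a norm continuous path of bounded operators with $X(s)-X_-\in\cB_\infty$ and $X_+-X_-\in\cB_1$, then $2\pi i\wind(e^X)=\tr(X_+-X_-)$.
\end{lemma}
\begin{proof}
Parts $(i)$ and $(iii)$ follow from the multiplicativity of the determinant and the formula for its logarithmic derivative. For $(ii)$, let $\widetilde u$ be an approximant of $u$ and $\psi$ a switch function. For large $n$,
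\[
\widetilde u+(u^n_--u_-)+\psi\,[(u^n_+-u^n_-)-(u_+-u_-)]
\]
is an approximant of $u^n$, and the corresponding determinants converge uniformly. Along a homotopy, $\wind$ is thus continuous, and by $(i)$ it is constant modulo $\bbZ$. For $(iv)$, one has $\det(e^{rX_+}e^{-rX_-})=e^{r\tr(X_+-X_-)}$. By $(i)$ and $(ii)$, $\wind(e^{rX})-r\tr(X_+-X_-)/(2\pi i)$ is therefore a continuous integer-valued function of $r\in[0,1]$, and it vanishes at $r=0$.
\end{proof}

\begin{lemma}\label{lloop}
Assume Hypothesis \ref{h2} and \eqref{norm}. Let $v^0$ and $v(\nu)$, $\nu\in\bbR$, be invertible operators in a separable Hilbert space $\cK$, with $v-v^0\in C_0^\infty(\bbR;\cB_1(\cK))$. Then the path $v(A(\cdot))$ in $\cK\otimes\cH$ is admissible, and
\begin{equation}\label{loop}
\wind(v(A(\cdot)))=\frac1{2\pi i}\int_\bbR\xi(\nu;A_+,A_-)\tr_\cK\big(v(\nu)^{-1}v'(\nu)\big)\,d\nu.
\end{equation}
\end{lemma}
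\begin{proof}
Any $F\in C_0^\infty(\bbR;\cB_1(\cK))$ has an expansion $F(\nu)=\sum_{k\in\bbZ}F_k\,g(\nu)e^{ik\nu/L}$, with $g\in C_0^\infty(\bbR)$, $L>0$, and $\|F_k\|_1$ rapidly decreasing. By the closed graph theorem, $\|f(A_+)-f(A_-)\|_1\le C\|f\|_{C^N}$ for some $N$ and all smooth $f$ supported in $\supp(g)$. Summing the series, one finds that $F(A_+)-F(A_-)$ is trace class, with trace $\int_\bbR\xi(\nu;A_+,A_-)\tr_\cK(F'(\nu))\,d\nu$. By Lemma \ref{lcomp}, $F(A(t))-F(A_-)$ is compact and norm continuous. This proves admissibility and, by Lemma \ref{lwind}\,$(iv)$, formula \eqref{loop} for $v=e^F$.

By \eqref{norm}, \eqref{loop} also holds for $v_\psi=e^{2\pi i\psi}\Pi_1+I-\Pi_1$, where $\psi$ is a switch function and $\Pi_1$ an orthogonal projection of rank one. Both sides of \eqref{loop} are additive under products. We may thus assume $v^0=I$, and it suffices to factor $v$ into exponentials and a power of $v_\psi$.

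For a sufficiently large finite rank projection $\Pi$, the loop $v_1=I+\Pi(v-I)\Pi$ is uniformly close to $v$. Hence $v=e^Fv_1$, where $F=\ln(vv_1^{-1})$ is given by the power series. The fundamental group of $GL_n(\bbC)$ is detected by the determinant. So, taking $\Pi_1\le\Pi$, there is an integer $k$ such that $v_1v_\psi^{-k}$ can be deformed to $I$ through smooth loops in the invertible matrices on the range of $\Pi$, all equal to $I$ outside a compact set. Subdividing this deformation expresses $v_1v_\psi^{-k}$ as a finite product of loops close to $I$, and each of these is an exponential.
\end{proof}

\end{document}
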